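\documentclass[10pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Failure of Fourier's Law for Stationary Harmonic Chains in One Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

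\begin{document}

\begin{abstract}
In this paper, we ask whether any spatially homogeneous disorder can turn a harmonic chain into a normal conductor of heat. We consider nearest neighbor chains between Langevin baths whose masses, springs and pinning form an arbitrary stationary sequence, subject to a bound on the frequencies. We show that such a chain never has a finite, positive conductivity which is independent of its contacts with the baths. More precisely, whenever the conductivity averaged over boundary conditions is finite, it is $O(\gamma\log^2\gamma)$ as the friction $\gamma$ tends to zero, although the length has been sent to infinity first. This rate is optimal up to the logarithm. No independence or mixing is assumed, so that almost periodic and long range correlated chains are included. We prove the corresponding result for Ohm's law and stationary Schr\"odinger operators.
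\end{abstract}

\maketitle

\section{Introduction}

Given masses $m_n>0$, spring constants $k_n>0$ and pinning constants $v_n\geq 0$, $n\in\Z$, the harmonic chain on the sites $x+1,\dots,y$ has the Hamiltonian
\[
H:=\sum_{n=x+1}^{y}\left(\frac{p_n^2}{2m_n}+\frac{v_nq_n^2}{2}\right)+\sum_{n=x+1}^{y-1}\frac{k_n(q_{n+1}-q_n)^2}{2}+\frac{ak_xq_{x+1}^2}{2}+\frac{bk_yq_y^2}{2}.
\]
The parameters $a,b>0$ describe how the ends are attached to the walls, with $a=b=1$ the usual fixed boundary condition. We always assume that, for some $R\geq1$ and all $n$,
\begin{align}\label{eq:bounds}
m_n\geq 1/R,\qquad k_n\leq R,\qquad v_n\leq R.
\end{align}
This bounds the frequencies, while allowing arbitrarily heavy masses, arbitrarily weak springs, and $v\equiv0$.

We couple the two end particles to Langevin baths with friction $\gamma>0$ and temperatures $T_L$, $T_R$:
\[
m_n\ddot q_n=-\frac{\partial H}{\partial q_n}+\delta_{n,x+1}\left(-\gamma\dot q_n+\sqrt{2\gamma T_L}\,\dot W_L\right)+\delta_{n,y}\left(-\gamma\dot q_n+\sqrt{2\gamma T_R}\,\dot W_R\right),
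\]
where $W_L,W_R$ are independent Brownian motions. There is a unique steady state, and its mean heat current is $(T_L-T_R)G_{xy}$, where the conductance is given by \cite{CL,DharReview}
\begin{align}\label{eq:G}
G_{xy}(\gamma,a,b)=\frac1{2\pi}\int_0^\infty\cT_{xy}(\omega;\gamma,a,b)\,\dd\omega,\qquad \cT_{xy}:=4\gamma^2\omega^2\left|(Z^{-1})_{x+1,y}\right|^2.
\end{align}
Here $Z=\Phi-\omega^2\operatorname{diag}(m_n)-i\gamma\omega(P_{x+1}+P_y)$, the matrix $\Phi$ is the Hessian of $H$ in $q$, and $P_n$ is the projection onto the site $n$. We abbreviate $G_N:=G_{0N}$.

Fourier's law asserts that $NG_N$ tends to a conductivity $\kappa\in(0,\infty)$ which is a property of the material \cite{BLR}. This is a statement both about the exponent and about the constant. In a normal conductor the bulk has resistance $N/\kappa$, the contacts add a resistance which stays bounded as $N\to\infty$, and so the parameters $\gamma,a,b$ disappear in the limit.

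The ordered harmonic chain already has the wrong exponent: Rieder, Lebowitz and Lieb \cite{RLL} showed that $G_N$ has a positive limit. Whether disorder can restore Fourier's law has been studied since the work of Casher and Lebowitz \cite{CL}, Rubin and Greer \cite{RG}, and O'Connor and Lebowitz \cite{OL}. For independent masses with a regular distribution the answer is known. Verheggen \cite{Verheggen} proved that the mean conductance is of order $N^{-1/2}$ for the baths of \cite{RG}, and Ajanki and Huveneers \cite{AH} proved that it is of order $N^{-3/2}$ for Langevin baths and fixed ends. By contrast, Fourier's law does hold for harmonic chains once suitable noise is added in the bulk \cite{BLL,BO}.

For more general disorder, the exponent is no longer expected to be an obstruction. Herrera-Gonz\'alez, Izrailev and Tessieri \cite{HIT} found, by a perturbative analysis, long range correlations of the masses which give $G_N\sim1/N$; see \cite{Herrera} for a recent extension. Amir, Oreg and Imry \cite{AOI} predicted the same scaling for heavy-tailed weak springs at weak coupling to the baths, and raised the question of stronger coupling. For free fermions in a Fibonacci potential, numerical work indicates an exponent which varies with the strength of the potential and passes through the diffusive value \cite{VMZ,LGL}. On the other hand, Dhar \cite{Dhar} observed that for independent masses the exponent itself changes with the spectral density of the baths. All of this work relies on the details of a particular model. To our knowledge, it has remained open whether some choice of homogeneous disorder produces a genuine conductivity.

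We answer this question in the negative. We call a chain \emph{stationary} if $(m_n,k_n,v_n)_{n\in\Z}$ is a random sequence satisfying \eqref{eq:bounds} whose law is shift invariant. This includes periodic, limit-periodic, quasi-periodic and substitution chains, as well as random chains with arbitrary correlations. We only ask that the conductivity be independent of the friction in some interval.

\begin{definition}\label{def:Fourier}
A realization of a chain \emph{obeys Fourier's law} if there are $\kappa\in(0,\infty)$ and a nonempty open interval $\Gamma\subset(0,\infty)$ such that, for each $\gamma\in\Gamma$,
\begin{align}\label{eq:Fourier}
\lim_{N\to\infty}NG_N(\gamma,a,b)=\kappa
\end{align}
locally uniformly in $a,b>0$. A random chain \emph{obeys Fourier's law in the mean} if this holds with $\E G_N$ in place of $G_N$.
\end{definition}

\begin{theorem}\label{thm:main}
A stationary chain obeys Fourier's law with probability zero. If $k_n\geq1/R$ for all $n$, then it does not obey Fourier's law in the mean either.
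\end{theorem}

This is a consequence of a quantitative statement, which also applies to anomalous conduction. For $0<\delta<1/2$ and $I=[\delta,1-\delta]$, we set
\[
\overline G_{xy}(\gamma):=\frac1{|I|^2}\int_I\int_IG_{xy}(\gamma,1/s,1/t)\,\dd s\,\dd t,\qquad \varphi(\gamma):=\gamma(1+|\log\gamma|)^2.
\]
In mechanical terms, the two outer springs are clamped at random fractions $s$ and $t$ of their length. By a \emph{gauge} we mean a nonincreasing sequence $\eps_N>0$ with $\sum_N\eps_N=\infty$, such as $N^{-\alpha}$ with $0\leq\alpha\leq1$.

\begin{theorem}\label{thm:quant}
There is a constant $C=C(R,\delta)$ such that for every stationary chain, every gauge and every $\gamma\in(0,1]$,
\begin{align}\label{eq:quant}
\liminf_{N\to\infty}\frac{\overline G_N(\gamma)}{\eps_N}\leq C\varphi(\gamma)\limsup_{N\to\infty}\frac{\overline G_N(1)}{\eps_N}
\end{align}
almost surely on the event $\{k_0\geq1/R\}$. If this event has probability one, then \eqref{eq:quant} also holds with $\E\overline G_N$ in place of $\overline G_N$.
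\end{theorem}

Thus a stationary harmonic chain with conductance of order $1/N$ is limited by its contacts, however long it is. In the appendix we construct a chain whose mean conductivity exists and is of exact order $\gamma$. So the scaling $1/N$ by itself cannot be excluded, and the bound on the mean is optimal up to the logarithms in $\varphi$.

For pinned chains, neither averaging nor uniformity in the boundary condition is needed, and one may vary the friction alone.

\begin{theorem}\label{thm:pinned}
Consider a stationary chain with $m_n,k_n,v_n\in[1/R,R]$. Almost surely, the following hold for Lebesgue almost every $(a,b)\in(0,\infty)^2$.
\begin{enumerate}
\item If $\sup_NNG_N(1,1,1)<\infty$, then $\liminf_NNG_N(\gamma,a,b)=O(\gamma^\theta)$ as $\gamma\to0$, for every $\theta<1$.
\item There are no $\kappa\in(0,\infty)$ and nonempty open interval $\Gamma$ such that \eqref{eq:Fourier} holds for all $\gamma\in\Gamma$.
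\end{enumerate}
\end{theorem}

The same obstruction applies to Ohm's law for independent electrons. Let $h_{xy}$ be the restriction of $(hu)_n=-u_{n+1}-u_{n-1}+V_nu_n$ to $\{x+1,\dots,y\}$, and attach leads with self-energies $a-i\gamma$ and $b-i\gamma$, where now $a,b\in\R$. Given a probability measure $\rho$ on $\R$, the Landauer conductance is
\[
L_{xy}(\gamma,a,b):=\int4\gamma^2\left|\big(h_{xy}-E+(a-i\gamma)P_{x+1}+(b-i\gamma)P_y\big)^{-1}_{x+1,y}\right|^2\dd\rho(E).
\]
A point mass $\rho$ corresponds to zero temperature. Bruneau, Jak\v si\'c, Last and Pillet \cite{BJLP} showed that the decay to zero of Landauer conductances averaged over an energy interval is governed by the absolutely continuous spectrum. Our result concerns what can happen when they do decay.

\begin{theorem}\label{thm:Ohm}
For each $\Lambda\geq1$ there is a constant $C=C(\Lambda)$ such that for every stationary real sequence $V$, every $\rho$, every gauge and every $\gamma\in(0,1]$, almost surely
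\[
\liminf_{N\to\infty}\frac1{\eps_N}\int_{[-\Lambda,\Lambda]^2}L_{0N}(\gamma,a,b)\,\dd a\,\dd b\leq C\varphi(\gamma)\limsup_{N\to\infty}\frac{L_{0N}(1,0,0)}{\eps_N}.
\]
The same holds with $\E L_{0N}$ in place of $L_{0N}$.
\end{theorem}

We comment briefly on the method. It is classical that a transmission coefficient is a function of the distance $d$ between two points of the hyperbolic plane, namely $\cosh^{-2}(d/2)$; see \cite{Papanicolaou,CT}. No useful bound holds for a single sample: if its resistance comes from one large barrier, the friction hardly matters. We therefore consider all subsamples of a long chain at once. At a fixed frequency, each cut of the chain gives a point of the hyperbolic plane, and the sum of the transmission coefficients over all pairs of cuts is the energy of this configuration. This energy is comparable to a squared $L^2$ norm. Lowering the friction and averaging the boundary condition spreads each point over distances of order $|\log\gamma|$, and on the hyperbolic plane such spreading contracts the $L^2$ norm of every function. This last fact is the radial case of the Kunze--Stein phenomenon \cite{KS}, and we use Herz's argument for it \cite{Herz}. The price is the diagonal part of the energy, which is negligible when $\sum\eps_N=\infty$. The Fourier scaling lies just within this range.

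The argument is specific to $2\times2$ transfer matrices, and we do not know whether Theorem~\ref{thm:main} holds for strips. It also does not exclude friction independence for an exceptional boundary condition.

Section 2 is devoted to the estimate in the hyperbolic plane. In Section 3 we turn it into deterministic inequalities for the conductances of an arbitrary chain. Stationarity enters only in Section 4, where the theorems above are proved. The example is in the appendix.

\section{The hyperbolic plane and energy estimates}

Let $\HH$ be the upper half-plane, with hyperbolic distance $d$, closed balls $B(z,r)$, and area $\dd\nu=\tau^{-2}\dd\sigma\,\dd\tau$ at the point $\sigma+i\tau$. We recall that
\begin{align}\label{eq:dist}
\cosh d(z,w)=1+\frac{|z-w|^2}{2\Im z\,\Im w},
\end{align}
and that real M\"obius maps of positive determinant preserve $d$ and $\nu$. We write $\nu_1$ for the area of a ball of radius one, and $\|\cdot\|$ for the norm of $L^2(\HH,\nu)$. The kernel we are interested in is
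\[
K(z,w):=\frac{4\Im z\,\Im w}{|z-\overline w|^2}=\frac1{\cosh^2(d(z,w)/2)}\leq1.
\]
Since the logarithmic derivative of $\cosh^2(r/2)$ is at most one,
\begin{align}\label{eq:Harnack}
K(z,w)\leq e^{d(z,z')+d(w,w')}K(z',w').
\end{align}

The bounds in our first lemma are well known \cite{KS,Herz}. We include the short proof.

\begin{lemma}\label{lem:Schur}
The integral operator with kernel $K$ has norm at most $4\pi^2$ on $L^2(\HH,\nu)$. The operator $M_rf(z):=\int_{B(z,r)}f\,\dd\nu$ has norm at most $6re^{r/2}$.
\end{lemma}

\begin{proof}
We apply Schur's test with the weight $(\Im z)^{1/2}$. Both kernels are symmetric, nonnegative and invariant under the maps $z\mapsto\sigma+\tau z$, so it suffices to integrate them against the weight at $z=i$. For the first,
\[
\int_0^\infty\int_\R\frac{4\tau\cdot\tau^{1/2}}{\sigma^2+(1+\tau)^2}\,\frac{\dd\sigma\,\dd\tau}{\tau^2}=4\pi\int_0^\infty\frac{\dd\tau}{\tau^{1/2}(1+\tau)}=4\pi^2.
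\]
By \eqref{eq:dist}, on $B(i,r)$ we have $\sigma^2\leq2\tau\cosh r$ and $e^{-r}\leq\tau\leq e^r$. Thus,
\[
\int_{B(i,r)}\tau^{1/2}\dd\nu\leq2\sqrt{2\cosh r}\int_{e^{-r}}^{e^r}\frac{\dd\tau}\tau\leq6re^{r/2}.\qedhere
\]
\end{proof}

For a finite positive measure $\mu$ with compact support in $\HH$, we define
\[
\cE(\mu):=\iint K(z,w)\,\dd\mu(z)\,\dd\mu(w),\qquad F_\mu(z):=\mu(B(z,1)).
\]
The next lemma says that a fixed fraction of the energy $\cE(\mu)$ always comes from nearby pairs of points.

\begin{lemma}\label{lem:energy}
There is an absolute constant $C$ such that $C^{-1}\|F_\mu\|^2\leq\cE(\mu)\leq C\|F_\mu\|^2$.
\end{lemma}

\begin{proof}
Two unit balls meet only if their centers are within distance two. Thus, by Fubini's theorem,
\[
\|F_\mu\|^2=\iint\nu\big(B(z,1)\cap B(w,1)\big)\,\dd\mu(z)\,\dd\mu(w)\leq\nu_1\cosh^2(1)\,\cE(\mu).
\]
Conversely, we average \eqref{eq:Harnack} over $z'\in B(z,1)$ and $w'\in B(w,1)$, and integrate in $z$ and $w$, to find
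\[
\cE(\mu)\leq\frac{e^2}{\nu_1^2}\iint K(z',w')F_\mu(z')F_\mu(w')\,\dd\nu(z')\,\dd\nu(w')\leq\frac{4\pi^2e^2}{\nu_1^2}\|F_\mu\|^2
\]
by Lemma~\ref{lem:Schur}.
\end{proof}

We can now prove the main estimate of this section. Fix a compact interval $I\subset\R$ of positive length, and let $\lambda_\eta$ be the image of Lebesgue measure on $I$ under $s\mapsto s+i\eta$. For chains without pinning, it will be important that the heights $\eta_j$ below may be arbitrarily small.

\begin{proposition}\label{prop:spread}
Let $g_1,\dots,g_J$ be isometries of $\HH$, let $\eta_1,\dots,\eta_J\in(0,\eta_*]$, and set
\[
\mu_\gamma:=\sum_{j=1}^J(g_j)_*\lambda_{\gamma\eta_j}.
\]
Then, for all $\gamma\in(0,1]$,
\[
\cE(\mu_\gamma)\leq C\varphi(\gamma)\,\cE(\mu_1),
\]
where $C$ depends only on $|I|$ and $\eta_*$.
\end{proposition}

\begin{proof}
Let $r:=3+|\log\gamma|$. We claim that for $0<\eta\leq\eta_*$,
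\begin{align}\label{eq:pointwise}
F_{\lambda_{\gamma\eta}}\leq C_0\gamma\,M_rF_{\lambda_\eta}\quad\text{on }\HH,\qquad C_0:=\frac3{\nu_1}\max\left\{1,\frac{\eta_*}{|I|}\right\}.
\end{align}
By \eqref{eq:dist}, two points $s+i\tau$ and $s'+i\tau$ at distance $d$ satisfy $|s-s'|=2\tau\sinh(d/2)$. As $2\sinh1<3$, this gives
\[
F_{\lambda_{\gamma\eta}}\leq3\gamma\eta.
\]
Suppose that $F_{\lambda_{\gamma\eta}}(z)>0$, and choose $s_0\in I$ with $d(z,s_0+i\gamma\eta)\leq1$. Then $d(z,s_0+i\eta)\leq1+|\log\gamma|$. If $|s-s_0|\leq\eta$, then $d(s+i\eta,s_0+i\eta)\leq1$, and so $B(s+i\eta,1)\subset B(z,r)$. The set of such $s\in I$ has measure at least $\min\{\eta,|I|\}$. Thus,
\[
M_rF_{\lambda_\eta}(z)=\int_I\nu\big(B(z,r)\cap B(s+i\eta,1)\big)\,\dd s\geq\nu_1\min\{\eta,|I|\},
\]
which proves \eqref{eq:pointwise}.

The map $\mu\mapsto F_\mu$ is additive, and both it and $M_r$ commute with isometries. Hence $F_{\mu_\gamma}\leq C_0\gamma M_rF_{\mu_1}$, and by Lemma~\ref{lem:Schur},
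\[
\|F_{\mu_\gamma}\|^2\leq36\,C_0^2\,\gamma^2r^2e^r\|F_{\mu_1}\|^2=36e^3C_0^2\,\gamma(3+|\log\gamma|)^2\|F_{\mu_1}\|^2.
\]
An application of Lemma~\ref{lem:energy} to both sides completes the proof.
\end{proof}

\section{An estimate on the conductance at weak friction}

Throughout this section the coefficients are deterministic. Given $k_n>0$ and $c_n\in\R$, let
\[
A_n(\zeta):=1+\frac{k_n\zeta}{c_n\zeta+k_{n-1}}.
\]
This is a real M\"obius map with determinant $k_nk_{n-1}>0$. We define isometries $g_n$, $n\in\Z$, by $g_0=\operatorname{id}$ and $g_n\circ A_n=g_{n-1}$. We begin with the hyperbolic form of the transmission coefficient, in coordinates suited to our purpose.

\begin{lemma}\label{lem:transmission}
Let $x<y$ and $\alpha,\beta\in\HH$, and let $Z$ be the tridiagonal matrix on $\{x+1,\dots,y\}$ with
\[
u^*Zu=\sum_{n=x+1}^{y-1}k_n|u_{n+1}-u_n|^2+\sum_{n=x+1}^yc_n|u_n|^2+\overline\alpha k_x|u_{x+1}|^2+\overline\beta k_y|u_y|^2.
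\]
Then $Z$ is invertible, and
\begin{align}\label{eq:transmission}
4k_xk_y\Im\alpha\,\Im\beta\,\left|(Z^{-1})_{x+1,y}\right|^2=K\big(g_x(1/\overline\alpha),\,g_y(1-1/\beta)\big).
\end{align}
\end{lemma}

\begin{proof}
If $Zu=0$, then $\Im(u^*Zu)=0$ forces $u_{x+1}=0$, and the rows of $Z$ successively give $u=0$.

Now set $u_{x+1}=1$, $f_x=\overline\alpha k_x$, and for $x<n\leq y$,
\[
f_n=f_{n-1}+c_nu_n,\qquad u_{n+1}=u_n+f_n/k_n.
\]
All entries of $Z(u_{x+1},\dots,u_y)^{\mathsf T}$ vanish except the last, which is $D:=f_y+\overline\beta k_yu_y$. Thus $(Z^{-1})_{x+1,y}=1/D$. Since $c_n$ and $k_n$ are real,
\[
\Im(u_{n+1}\overline{f_n})=\Im(u_n\overline{f_n})=\Im(u_n\overline{f_{n-1}})=k_x\Im\alpha,
\]
and in particular no $u_n$ or $f_n$ is zero. For $\xi:=-f_y/(k_yu_y)$ we then have
\[
\Im\xi=\frac{k_x\Im\alpha}{k_y|u_y|^2},\qquad D=-k_yu_y(\xi-\overline\beta).
\]
So the left hand side of \eqref{eq:transmission} equals $K(\xi,\beta)=K(1-1/\xi,1-1/\beta)$. Finally, $\zeta_n:=k_nu_{n+1}/f_n$ satisfies $\zeta_n=A_n(\zeta_{n-1})$, $\zeta_x=1/\overline\alpha$ and $\zeta_y=1-1/\xi$. Hence $g_y(1-1/\xi)=g_x(1/\overline\alpha)$, and \eqref{eq:transmission} follows from the invariance of $K$.
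\end{proof}

Given also numbers $\eta_n>0$, we write
\begin{align}\label{eq:Kxy}
K_{xy}(\gamma,a,b):=K\left(g_x\Big(\frac1{a-i\gamma\eta_x}\Big),\,g_y\Big(1-\frac1{b+i\gamma\eta_y}\Big)\right).
\end{align}
For the chain at frequency $\omega>0$, Lemma~\ref{lem:transmission} says that
\begin{align}\label{eq:TK}
\cT_{xy}(\omega;\gamma,a,b)=K_{xy}(\gamma,a,b),\qquad c_n=v_n-m_n\omega^2,\quad\eta_n=\omega/k_n.
\end{align}

The dependence of \eqref{eq:Kxy} on the friction has a simple form. Both arguments of $K$ are images of $i\gamma$ under real M\"obius maps of positive determinant which do not depend on $\gamma$. So, for some $Q\in SL_2(\R)$ independent of $\gamma$,
\begin{align}\label{eq:rational}
K_{xy}(\gamma,a,b)=K(Q(i\gamma),i\gamma)=\frac4{2+Q_{11}^2+Q_{22}^2+Q_{12}^2\gamma^{-2}+Q_{21}^2\gamma^2}.
\end{align}

\begin{lemma}\label{lem:analytic}
The function $\gamma\mapsto G_{xy}(\gamma,a,b)$ extends holomorphically to the sector $|\arg\gamma|<\pi/4$. For $\gamma$ in this sector and $\gamma_0>0$,
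\[
|G_{xy}(\gamma,a,b)|\leq\frac{\max\{|\gamma|/\gamma_0,\gamma_0/|\gamma|\}^2}{\cos(2\arg\gamma)}\,G_{xy}(\gamma_0,a,b).
\]
\end{lemma}

\begin{proof}
The real part of the denominator in \eqref{eq:rational} is at least $\cos(2\arg\gamma)\min\{|\gamma|/\gamma_0,\gamma_0/|\gamma|\}^2$ times its value at $\gamma_0$. We integrate the resulting bound in $\omega$.
\end{proof}

Next, we discard the frequencies which lie outside the spectrum of the chain.

\begin{lemma}\label{lem:tails}
Let $\Lambda\geq1$, $0<a,b\leq\Lambda$, and $\omega_0:=R\sqrt{10\Lambda}$. There are constants $C,c>0$, depending only on $R$, such that
\[
\int_{\omega_0}^\infty\cT_{xy}(\omega;\gamma,a,b)\,\dd\omega\leq C\gamma^2e^{-c(y-x)}.
\]
If also $m_n\leq R$ and $v_n\geq1/R$ for all $n$, the same bound holds for the integral over $(0,\omega_1)$, where $\omega_1:=1/(R\sqrt2)$.
\end{lemma}

\begin{proof}
Write $Z=Z_0(1-B)$, with $Z_0$ the diagonal part of $Z$. Let $r_n\leq2R$ be the sum of the moduli of the off-diagonal entries in the $n$th row of $Z$. The norm of $B$ on $\ell^\infty$ is $\varrho:=\max_nr_n/|Z_{nn}|$, and $(B^j)_{x+1,y}=0$ for $j<y-x-1$. If $\varrho<1$, the Neumann series gives
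\begin{align}\label{eq:Neumann}
\left|(Z^{-1})_{x+1,y}\right|\leq\frac{\varrho^{\,y-x-1}}{(1-\varrho)|Z_{yy}|}.
\end{align}
For $\omega\geq\omega_0$ we have $|Z_{nn}|\geq\omega^2/R-5\Lambda R\geq\omega^2/(2R)\geq5R$, so $\varrho\leq1/2$. For $\omega\leq\omega_1$, the additional hypotheses give $\Re Z_{nn}\geq r_n+1/(2R)$, so $\varrho\leq4R^2/(4R^2+1)$. In either case we insert \eqref{eq:Neumann} in \eqref{eq:G} and integrate.
\end{proof}

The following inequality is the main result of this section. It holds for every chain satisfying \eqref{eq:bounds}, and the freedom to choose the set $S$ will be what yields almost sure statements.

\begin{theorem}\label{thm:det}
There is a constant $C=C(R,\delta)$ such that for every finite set $S\subset\{x:k_x\geq1/R\}$ and every $\gamma\in(0,1]$,
\begin{align}\label{eq:det}
\sum_{\substack{x,y\in S\\x<y}}\overline G_{xy}(\gamma)\leq C\varphi(\gamma)\Bigg(|S|+\sum_{\substack{x,y\in S\\x<y}}\overline G_{xy}(1)\Bigg).
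\end{align}
\end{theorem}

\begin{proof}
Let $\omega_0$ be as in Lemma~\ref{lem:tails} with $\Lambda=1/\delta$. The frequencies above $\omega_0$ contribute at most $C\gamma^2|S|\leq C\varphi(\gamma)|S|$ to the left hand side. We fix $\omega\in(0,\omega_0]$, and note that $\eta_x=\omega/k_x\leq\eta_*:=R\omega_0$ for $x\in S$.

We first show that a left contact and a right contact at the same cut sweep out essentially the same subset of $\HH$. For $s\in I$ and $0<\eta\leq\eta_*$, the point $z=1/(s^{-1}-i\eta)$ satisfies
\[
|z-s|=\frac{s^2\eta}{|1-is\eta|}\leq\eta,\qquad\Im z=\frac{s^2\eta}{1+s^2\eta^2}\geq\frac{\delta^2\eta}{1+\eta_*^2}.
\]
By \eqref{eq:dist},
\[
\cosh d\left(\frac1{s^{-1}-i\eta},\,s+i\eta\right)\leq1+\frac{2(1+\eta_*^2)}{\delta^2}.
\]
Applying the isometry $z\mapsto1-\overline z$, the same bound holds for the distance from $1-1/(t^{-1}+i\eta)$ to $1-t+i\eta$, for $t\in I$.

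For all $x,y\in S$, define
\[
e_{xy}(\gamma):=\int_I\int_IK\big(g_x(s+i\gamma\eta_x),\,g_y(t+i\gamma\eta_y)\big)\,\dd s\,\dd t.
\]
Since $1-I=I$, the above distance bounds, \eqref{eq:Harnack} and \eqref{eq:TK} show that for $x<y$ and $\gamma\in(0,1]$,
\begin{align}\label{eq:compare}
C^{-1}e_{xy}(\gamma)\leq\frac1{|I|^2}\int_I\int_I\cT_{xy}(\omega;\gamma,1/s,1/t)\,\dd s\,\dd t\leq Ce_{xy}(\gamma),
\end{align}
with $C=C(R,\delta)$. On the other hand, $\sum_{x,y\in S}e_{xy}(\gamma)$ is the energy of $\sum_{x\in S}(g_x)_*\lambda_{\gamma\eta_x}$. As $e_{xy}=e_{yx}$ and $e_{xx}\leq1$, Proposition~\ref{prop:spread} yields
\[
\sum_{x<y}e_{xy}(\gamma)\leq C\varphi(\gamma)\Big(|S|+2\sum_{x<y}e_{xy}(1)\Big).
\]
We use \eqref{eq:compare} on both sides and integrate over $0<\omega\leq\omega_0$ to obtain \eqref{eq:det}.
\end{proof}

When the heights $\eta_x$ are also bounded below, a single boundary condition suffices on the right hand side, and any bounded range of them is allowed on the left.

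\begin{lemma}\label{lem:single}
Let $\Lambda\geq1$, let $S\subset\Z$ be finite, and suppose $\eta_x\in[1/\Lambda,\Lambda]$ for $x\in S$. Then, for $\gamma\in(0,1]$,
\[
\sum_{\substack{x,y\in S\\x<y}}\int_{[-\Lambda,\Lambda]^2}K_{xy}(\gamma,a,b)\,\dd a\,\dd b\leq C(\Lambda)\varphi(\gamma)\Bigg(|S|+\sum_{\substack{x,y\in S\\x<y}}K_{xy}(1,1,1)\Bigg).
\]
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:spread} with $I=[-\Lambda,\Lambda]$ to the $2|S|$ isometries $z\mapsto g_x(-1/z)$ and $z\mapsto g_x(1-1/z)$, both taken with the height $\eta_x$. After the substitution $a\mapsto-a$, the terms on the left hand side are among those which make up $\cE(\mu_\gamma)$. So the left hand side is at most $C\varphi(\gamma)\cE(\mu_1)$.

The two parts of $\mu_1$ associated with $x$ have mass $2\Lambda$ each, and are supported within a distance $C(\Lambda)$ of $g_x(i)$. The points $g_x(1/(1-i\eta_x))$ and $g_x(1-1/(1+i\eta_x))$ also lie within such a distance of $g_x(i)$. Using \eqref{eq:Harnack} twice,
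\[
\cE(\mu_1)\leq C\sum_{x,y\in S}K(g_x(i),g_y(i))\leq C'\Big(|S|+\sum_{x<y}K_{xy}(1,1,1)\Big).\qedhere
\]
\end{proof}

\section{Proof of the failure of Fourier's law}

It remains to pass from sums over all subsamples to the samples $\{1,\dots,N\}$, and to remove the term $|S|$. The following lemma does both.

\begin{lemma}\label{lem:stationary}
Let $X_{xy},Y_{xy}\geq0$, $x<y$, be random variables and $\Sigma\subset\Z$ a random set, with shift invariant joint law. Suppose that for some constant $\vartheta>0$, almost surely,
\begin{align}\label{eq:abstract}
\sum_{\substack{x,y\in S\\x<y}}X_{xy}\leq\vartheta\Bigg(|S|+\sum_{\substack{x,y\in S\\x<y}}Y_{xy}\Bigg)\qquad\text{for all finite }S\subset\Sigma.
\end{align}
Then, for every gauge, almost surely on the event $\{0\in\Sigma\}$,
\[
\liminf_{N\to\infty}X_{0N}/\eps_N\leq\vartheta\limsup_{N\to\infty}Y_{0N}/\eps_N.
\]
If $\Sigma=\Z$ almost surely, the same inequality holds for $\E X_{0N}$ and $\E Y_{0N}$.
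\end{lemma}

\begin{proof}
We first note that if $0<x_1<x_2<\cdots$ are integers with $x_M\leq\ell M$ for some $\ell\in\N$ and all $M$, then
\begin{align}\label{eq:diverge}
\lim_{M\to\infty}\frac1M\sum_{1\leq i<j\leq M}\eps_{x_j-x_i}=\infty.
\end{align}
Indeed, for $1\leq n\leq M/2$ we have $\sum_{i=1}^{M-n}(x_{i+n}-x_i)\leq n\ell M$. So at most $M/4$ of these differences exceed $4n\ell$, and at least $M/4$ of them do not. The quantity in \eqref{eq:diverge} is thus at least $\frac14\sum_{n\leq M/2}\eps_{4n\ell}$, which diverges because $\eps$ is nonincreasing and not summable.

Suppose that the almost sure statement is false. Then there are rationals $p,q>0$ with $p>\vartheta q$, and $n_0\in\N$, such that the events
\[
\Omega_x:=\left\{x\in\Sigma,\ \ X_{x,x+N}\geq p\eps_N\text{ and }Y_{x,x+N}\leq q\eps_N\text{ for all }N\geq n_0\right\}
\]
have positive probability. By Birkhoff's theorem, there is a realization satisfying \eqref{eq:abstract} for which the set of $x\geq1$ such that $\Omega_x$ occurs has positive density. Let $x_1<x_2<\cdots$ consist of every $n_0$th element of this set, so that $x_{j+1}-x_j\geq n_0$ and $x_M=O(M)$. Taking $S=\{x_1,\dots,x_M\}$ in \eqref{eq:abstract}, we find
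\begin{align}\label{eq:contra}
(p-\vartheta q)\sum_{1\leq i<j\leq M}\eps_{x_j-x_i}\leq\vartheta M
\end{align}
for all $M$, contradicting \eqref{eq:diverge}.

If the statement about expectations is false, there are $p>\vartheta q$ and $n_0$ such that $\E X_{0N}\geq p\eps_N$ and $\E Y_{0N}\leq q\eps_N$ for $N\geq n_0$. We take $x_j=jn_0$, and the expectation of \eqref{eq:abstract} again gives \eqref{eq:contra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
By Theorem~\ref{thm:det}, we may apply Lemma~\ref{lem:stationary} with $X_{xy}=\overline G_{xy}(\gamma)$, $Y_{xy}=\overline G_{xy}(1)$, $\Sigma=\{x:k_x\geq1/R\}$ and $\vartheta=C\varphi(\gamma)$.
\end{proof}

The estimate \eqref{eq:quant} is only useful for small $\gamma$, whereas the interval $\Gamma$ in Definition~\ref{def:Fourier} is arbitrary. We connect the two by analytic continuation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
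Fix $\delta$, and let $\eps_N=1/N$. The bounds \eqref{eq:bounds} remain true when $R$ is increased, so we may apply Theorem~\ref{thm:quant} with every large integer $R$. Since $k_0>0$, for almost every realization there is a finite $C$ such that \eqref{eq:quant} holds for all $\gamma=2^{-j}$, $j\in\N$.

Suppose that such a realization obeys Fourier's law. Then $N\overline G_N(\gamma)\to\kappa$ for $\gamma\in\Gamma$. By Lemma~\ref{lem:analytic} with $\gamma_0\in\Gamma$, the functions $N\overline G_N$ are holomorphic and locally uniformly bounded in the sector $|\arg\gamma|<\pi/4$. By Vitali's theorem, they converge to the constant $\kappa$ throughout the sector. Thus \eqref{eq:quant} becomes
\[
\kappa\leq C\varphi(2^{-j})\kappa,
\]
which is false for large $j$. The statement about the mean follows in the same way, using the functions $N\E\overline G_N$.
\end{proof}

\begin{remark}
The proof applies equally with $G_N/\eps_N$ in place of $NG_N$, for any gauge. So ballistic and superdiffusive stationary chains do not have contact independent transport coefficients either. Also, since $\delta$ may be taken close to $1/2$, we only used \eqref{eq:Fourier} for $(a,b)$ in an arbitrarily small neighborhood of $(2,2)$.
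\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:pinned}]
Fix $\Lambda\in\N$, and let $\omega_0,\omega_1$ be as in Lemma~\ref{lem:tails}. For $\omega\in[\omega_1,\omega_0]$, all the heights $\eta_x$ lie in $[\omega_1/R,R\omega_0]$. We apply Lemma~\ref{lem:single}, with a larger parameter depending only on $R$ and $\Lambda$, at these frequencies, and Lemma~\ref{lem:tails} at the others. This gives \eqref{eq:abstract} with $\Sigma=\Z$,
\[
X_{xy}=\int_{(0,\Lambda)^2}G_{xy}(\gamma,a,b)\,\dd a\,\dd b,\qquad Y_{xy}=G_{xy}(1,1,1),\qquad\vartheta=C(R,\Lambda)\varphi(\gamma).
\]
Let $\kappa^-(\gamma,a,b):=\liminf_NNG_N(\gamma,a,b)$ and $\kappa^+:=\limsup_NNG_N(1,1,1)$. By Lemma~\ref{lem:stationary} and Fatou's lemma, almost surely,
\[
\int_{(0,\Lambda)^2}\kappa^-(2^{-j},a,b)\,\dd a\,\dd b\leq C(R,\Lambda)\varphi(2^{-j})\kappa^+\qquad\text{for all }j,\Lambda\in\N.
\]
If $\kappa^+<\infty$, then $\sum_{j\geq1}2^jj^{-4}\kappa^-(2^{-j},a,b)$ is integrable over each square $(0,\Lambda)^2$, and so is finite for almost every $(a,b)$. By Lemma~\ref{lem:analytic}, $\kappa^-(\gamma,a,b)\leq4\kappa^-(2^{-j},a,b)$ for $2^{-j-1}\leq\gamma\leq2^{-j}$. Thus $\kappa^-(\gamma,a,b)=O(\gamma\log^4\gamma)$, which proves (1).

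Now let $(a,b)$ be a pair for which (1) holds, and suppose that \eqref{eq:Fourier} holds for all $\gamma\in\Gamma$, with $\kappa\in(0,\infty)$. By Lemma~\ref{lem:analytic} and Vitali's theorem, it holds for all $\gamma>0$. Take $\Lambda\geq\max\{1,a,b\}$. Using \eqref{eq:Harnack} for $\omega\in[\omega_1,\omega_0]$ and Lemma~\ref{lem:tails} elsewhere, we have
\[
G_N(1,1,1)\leq CG_N(1,a,b)+Ce^{-cN}.
\]
Hence $\kappa^+<\infty$, and (1) forces $\kappa=0$. This contradiction proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Ohm}]
The matrix in the definition of $L_{xy}$ is that of Lemma~\ref{lem:transmission} with
\[
k_n=1,\qquad c_n=V_n-E-2,\qquad\alpha=1+a+i\gamma,\qquad\beta=1+b+i\gamma.
\]
So the integrand is $K_{xy}(\gamma,1+a,1+b)$, with $\eta_n=1$. We apply Lemma~\ref{lem:single} with $\Lambda+1$ in place of $\Lambda$. Its constant does not depend on $V$ or $E$, so we may integrate against $\rho$. The theorem then follows from Lemma~\ref{lem:stationary} with $\Sigma=\Z$.
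\end{proof}

\section{Appendix}

Here we show that the mean conductance of a stationary chain can have exactly the Fourier scaling, with a constant which is linear in the friction. The example consists of ordered stretches separated by very heavy particles.

\begin{theorem}
There is a stationary chain with $k_n=v_n=1$ and $m_n\geq1$ for which
\[
\kappa(\gamma,a,b):=\lim_{N\to\infty}N\,\E G_N(\gamma,a,b)
\]
exists for all $\gamma,a,b>0$, with bounded convergence. For $(a,b)$ in a compact subset of $(0,\infty)^2$, there is a $c>0$ such that $c\gamma\leq\kappa(\gamma,a,b)\leq\gamma$ for all $\gamma\in(0,1]$.
\end{theorem}

\begin{proof}
Take a stationary renewal process on $\Z$ whose gaps satisfy $\PP(\ell\geq n)=n^{-2}$, $n\geq1$. We set $m_n=1$ off the renewal points. At the renewal points we put independent masses $e^{1/U}$, with $U$ uniform on $(0,1)$.

We will use the bounds
\begin{align}\label{eq:apriori}
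G_N\leq\gamma,\qquad G_N\leq\min_{1\leq n\leq N}m_n^{-1/2}\leq1\quad(N\geq2).
\end{align}
To see these, let $T_L=1$ and $T_R=0$, and denote steady state averages by $\langle\cdot\rangle$. The power supplied by the left bath is $G_N=\gamma m_1^{-1}(1-\langle p_1^2\rangle/m_1)\leq\gamma$. The steady state covariance is increasing in each temperature, and so is dominated by the Gibbs covariance at temperature one. Thus $\langle p_n^2\rangle\leq m_n$ and $\langle(q_{n'}-q_n)^2\rangle\leq1$ for neighboring sites $n,n'$. The current through the bond between them has modulus $|\langle(q_{n'}-q_n)p_n\rangle|/m_n$, and the Cauchy--Schwarz inequality gives the second bound.

The first renewal point $\tau\geq1$ satisfies $\PP(\tau=j)=6/(\pi j)^2$, so $N\PP(\tau>N)\to6/\pi^2$. Let $J:=\lceil\log^3N\rceil$. If $[1,N]$ contains between $1$ and $J$ renewal points, then $\tau\leq N$ and one of the next $J$ gaps exceeds $(N-\tau)/J$. This has probability at most
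\[
\sum_{j=1}^Nj^{-2}\min\{1,J^3(N-j)^{-2}\}=O(J^3N^{-2}).
\]
If it contains more than $J$ renewal points, then $G_N\leq N^{-2}$ by \eqref{eq:apriori}, unless all their masses are below $N^4$. The latter has probability at most $(1-1/(4\log N))^J=o(1/N)$. Writing $G_N^0$ for the conductance of the chain with unit masses, we conclude that
\[
N\,\E G_N=\frac6{\pi^2}G_N^0+o(1)
\]
uniformly in $\gamma,a,b$.

It remains to find the limit of $G_N^0$, which is a standard computation (compare \cite{RLL,CL}). All the maps $A_n$ are equal to a single $A\in SL_2(\R)$ of trace $3-\omega^2$, and by \eqref{eq:TK},
\[
\cT_{0N}=K(A^Nz_L,z_R),\qquad z_L=\frac1{a-i\gamma\omega},\qquad z_R=1-\frac1{b+i\gamma\omega}.
\]
For $\omega^2\notin[1,5]$, $A$ is hyperbolic and $\cT_{0N}\to0$. These frequencies do not contribute to the limit, by dominated convergence and Lemma~\ref{lem:tails}. For $1<\omega^2<5$, $A$ is a rotation about a point $z_*(\omega)\in\HH$, through an angle whose derivative in $\omega$ does not vanish. By the Riemann--Lebesgue lemma, in the limit we may replace $\cT_{0N}$ in \eqref{eq:G} by its average over all rotations about $z_*$. In the disc model centered at $z_*$ we have $K(z,w)=(1-|z|^2)(1-|w|^2)/|1-z\overline w|^2$, and the average of $|1-z\overline w|^{-2}$ is $(1-|zw|^2)^{-1}$. Thus, with $K_L=K(z_L,z_*)$ and $K_R=K(z_R,z_*)$,
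\[
\lim_{N\to\infty}G_N^0=\frac1{2\pi}\int_1^{\sqrt5}\frac{K_LK_R}{K_L+K_R-K_LK_R}\,\dd\omega.
\]
The integrand is at least $\frac12\min\{K_L,K_R\}$. For $2\leq\omega^2\leq4$, the point $z_*$ stays in a compact subset of $\HH$, while $z_L$ and $z_R$ are bounded and have imaginary parts at least a constant times $\gamma$. This gives the lower bound on $\kappa$, and the upper bound follows from \eqref{eq:apriori}.
\end{proof}

\end{document}
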